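\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\bsup}{\beta_\infty}
\newcommand{\binf}{\underline{\beta}_\infty}
\newcommand{\Bes}{B_p^{\tau}(\R^d;\rho)}

\title{A Short Proof of the Besov Regularity of\\ L\'evy White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aziznejad and Fageot on the local smoothness and the asymptotic growth rate of L\'evy white noise in weighted Besov spaces.
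To place the noise in a space, we split its wavelet coefficients at a fixed level and take expectations.
To exclude it from a space, we count the coefficients that exceed a threshold at a single scale.
The argument also gives more than the original theorem.
It identifies both critical exponents for every integrability parameter $0<p\leq\infty$, whether or not the two Blumenthal--Getoor indices coincide.
\end{abstract}

\section{Introduction and Main Results}

We revisit the main theorem of S.~Aziznejad and J.~Fageot \cite[Theorem 1.1]{AF}, which locates L\'evy white noises in the scale of weighted Besov spaces. This paper makes three contributions.

\begin{enumerate}
\item \emph{One Truncation for the Positive Results.}
We measure the small and the large wavelet coefficients with two different moments. This takes the place of the L\'evy--It\^o decomposition of the noise, of the separate study of its components, and of the embeddings between Besov spaces with different integrability parameters.

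\item \emph{One Inequality for the Negative Results.}
All the exclusions are special cases of a single counting inequality, which is Chebyshev's inequality for a binomial variable.

\item \emph{Exact Exponents.}
The positive and negative results match for every $p$. This answers the first two open questions of \cite[Section 8.3]{AF}.
\end{enumerate}

\subsection{Critical Exponents of Tempered Generalized Functions}

Set $\langle\bm{x}\rangle=(1+\|\bm{x}\|^2)^{1/2}$. For $0<p\leq\infty$ and $\tau,\rho\in\R$, the weighted Besov space $\Bes$ consists of the $f\in\Sch'(\R^d)$ such that $\langle\cdot\rangle^{\rho}f\in B^\tau_{p,p}(\R^d)$. It shrinks when $\tau$ or $\rho$ increases. As in \cite{AF}, we say that $f$ has \emph{local smoothness} $\tau_p(f)$ and \emph{asymptotic growth rate} $\rho_p(f)$ when
\begin{itemize}
\item $f\in\Bes$ whenever $\tau<\tau_p(f)$ and $\rho<\rho_p(f)$, and
\item $f\notin\Bes$ whenever $\tau>\tau_p(f)$ or $\rho>\rho_p(f)$.
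\end{itemize}

\subsection{Critical Exponents of L\'evy White Noises}

Let $w$ be a L\'evy white noise in $\Sch'(\R^d)$ with characteristic exponent $\Psi$ (see Section~\ref{sec:noise}). Its \emph{Blumenthal--Getoor index} and its \emph{moment index} are
\begin{align*}
\bsup&=\inf\Big\{b>0 : \lim_{|\xi|\to\infty}|\Psi(\xi)|/|\xi|^{b}=0\Big\}\in[0,2],\\
\pmax&=\sup\big\{q>0 : \E|\langle w,\One_{[0,1]^d}\rangle|^q<\infty\big\}\in(0,\infty].
\end{align*}
Replacing $\lim$ by $\liminf$ defines the lower index $\binf\leq\bsup$.
The sector condition $|\Im\Psi|\leq C|\Re\Psi|$ is a standing assumption of \cite[Section 2.3]{AF}. We only ask for the weaker bound
\begin{equation}\label{eq:sector}
|\Im\Psi(\xi)|\leq C\,(1+|\Re\Psi(\xi)|),\qquad\xi\in\R,
\end{equation}
and Section~\ref{sec:drift} treats the noises for which it fails. Throughout, $w$ is not a deterministic constant, and $1/\infty=0$.

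\begin{theorem}\label{thm:main}
Let $w$ be a L\'evy white noise that satisfies \eqref{eq:sector}, and let $0<p\leq\infty$.
\begin{itemize}
\item In the Gaussian case, we have almost surely
\begin{equation}\label{eq:gauss}
\tau_p(w)=-\frac d2\quad\text{and}\quad\rho_p(w)=-\frac dp.
\end{equation}
\item In all other cases, we have almost surely
\begin{equation}\label{eq:general}
\tau_p(w)=\frac{d}{\max(p,\bsup)}-d\quad\text{and}\quad\rho_p(w)=-\frac{d}{\min(p,\pmax)}.
\end{equation}
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} contains the four assertions of \cite[Theorem 1.1]{AF}.
\begin{enumerate}
\item The Gaussian assertion is \eqref{eq:gauss}.
\item The compound Poisson assertion is \eqref{eq:general} with $\bsup=0$, since $\Psi$ is then bounded.
\item The bounds $d/\max(p,\bsup)-d\leq\tau_p(w)\leq d/\max(p,\binf)-d$ for non-Gaussian noises follow from \eqref{eq:general} and $\binf\leq\bsup$.
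\item The formula for $\rho_p(w)$ is stated there for $p\in(0,2)$, for even integers $p$, and for $p=\infty$, with an inequality for the other values of $p$. Here it holds for all $p$.
\end{enumerate}

\subsection{Related Works}

\textit{L\'evy Processes.}
The Besov regularity of stable processes was studied by Z.~Ciesielski, G.~Kerkyacharian, and B.~Roynette \cite{CKR}. General L\'evy processes were considered by V.~Herren \cite{Herren} and R.~Schilling \cite{Sch97,Sch00}, whose results give the lower bound $1/\max(p,\bsup)$ for the local smoothness. That $\bsup$ governs the largest small-time fluctuations of a L\'evy process goes back to \cite{BG,Pruitt}.

\textit{L\'evy White Noises.}
M.~Veraar obtained the smoothness $-d/2$ of the Gaussian noise \cite{Veraar}. The wavelet approach was developed in \cite{FUW,FFU} and led to
\[
\tau_p(w)\geq\frac{d}{\max(p,\bsup)}-d\quad\text{and}\quad\rho_p(w)\geq-\frac{d}{\min(p,\pmax,2)}.
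\]
The proof in \cite[Sections 3--7]{AF} takes these bounds as an input. It treats Gaussian, compound Poisson, and finite-moment noises in turn, with the help of cumulant expansions and two-sided fractional moment estimates, and then recombines them. We know of no other proof of the full theorem. Later works deal with dominating mixed smoothness \cite{Hummel} and with cylindrical L\'evy processes for $1<p<\infty$ \cite{GR}.

\textit{Borrowed Ideas.}
The reduction to wavelet coefficients and the summation of their moments come from \cite{FUW,FFU}. From \cite{AF}, we take the use of a sublattice of shifts to obtain independence, of Chebyshev's inequality at a fixed scale, and of the coarsest scale to test the growth rate. Truncated moment bounds such as those of Proposition~\ref{prop:moments} are familiar in the small-time theory of L\'evy processes \cite{Jacod,FL}; we prove them by the classical ``one big jump'' argument (compare \cite[Section VIII.8]{Feller}). No estimate from these works is assumed. The simplification comes from truncating the coefficients instead of the jumps, and from counting large coefficients instead of bounding moments from below.

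\subsection{Sketch of Proof}

At scale $j$, there are about $n=2^{jd}$ wavelet coefficients per unit volume. Suitably normalized, each of them has the law of $L_{1/n}$ for a real L\'evy process $L$.
\begin{itemize}
\item The part of $L_{1/n}$ below a fixed level has an $r$th moment of order $1/n$ for every $r>\bsup$. The part above this level has a $q$th moment of order $1/n$ for every $q<\pmax$. Summing over the coefficients gives the positive results.
\item If $m$ independent coefficients are expected to exceed a threshold and $m$ is large, then at least $m/2$ of them do so with high probability. This bounds the Besov norm from below. Four choices of the scale, the region, and the threshold give the negative results.
\end{itemize}
Section~\ref{sec:prelim} carries out the reduction to $L$, and Section~\ref{sec:moments} contains the moment estimates. The positive and negative results are proved in Sections~\ref{sec:positive} and~\ref{sec:negative}; the latter ends with the proof of Theorem~\ref{thm:main}. Section~\ref{sec:discussion} gathers some complements.

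\section{Preliminaries: L\'evy White Noises and Their Wavelet Coefficients}\label{sec:prelim}

\subsection{L\'evy White Noises and L\'evy Processes}\label{sec:noise}

A \emph{L\'evy white noise} is a random element $w$ of $\Sch'(\R^d)$, defined on a complete probability space, such that
\begin{equation}\label{eq:cf}
\E\,\ee^{\ii\langle w,\varphi\rangle}=\exp\int_{\R^d}\Psi(\varphi(\bm{x}))\dd\bm{x},\qquad\varphi\in\Sch(\R^d),
\end{equation}
where $\Psi$ has the L\'evy--Khintchine form
\begin{equation}\label{eq:LK}
\Psi(\xi)=\ii\mu\xi-\frac{\sigma^2\xi^2}{2}+\int_\R\big(\ee^{\ii\xi z}-1-\ii\xi z\One_{|z|\leq1}\big)\dd\nu(z).
\end{equation}
Such a noise exists if and only if $\pmax>0$ \cite{FAU,DH}. It is \emph{Gaussian} if $\nu=0$, in which case $\sigma\neq0$, $\bsup=2$, and $\pmax=\infty$.

For each $\epsilon>0$, one has $|\Psi(\xi)|\leq\epsilon+C_\epsilon\xi^2$. Hence $\langle w,\varphi_i\rangle\to0$ in probability when $\varphi_i\to0$ in $L_2(\R^d)$ with supports in a fixed compact set. The linear map $\varphi\mapsto\langle w,\varphi\rangle$ therefore extends to compactly supported $\varphi\in L_2(\R^d)$, and it retains this continuity as well as \eqref{eq:cf} (see also \cite{FH}). By \eqref{eq:cf}, test functions with disjoint supports give independent random variables.

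We use three textbook facts about a real L\'evy process $(L_t)_{t\geq0}$ with L\'evy measure $\Pi$.
\begin{itemize}
\item[(F1)] For $a>0$, $\Prob(|L_t|>a)\leq\frac a2\int_{-2/a}^{2/a}|1-\E\,\ee^{\ii\xi L_t}|\dd\xi$ \cite[Lemma 5.1]{Kallenberg}.
\item[(F2)] For $q>0$, $\E|L_1|^q<\infty$ if and only if $\int_{|z|>1}|z|^q\dd\Pi(z)<\infty$ \cite[Theorem 25.3]{Sato}.
\item[(F3)] If $g$ is bounded, continuous, and zero near the origin, then $n\,\E\,g(L_{1/n})\to\int g\dd\Pi$ as $n\to\infty$ \cite[Corollary 8.9]{Sato}.
\end{itemize}

\subsection{Weighted Besov Spaces}

Fix $p$, $\tau$, $\rho$, and a positive integer $r_0>\max(\tau,d(1/p-1)_+-\tau)$. Let $\psi_F$ and $\psi_M$ be compactly supported father and mother Daubechies wavelets of class $C^{r_0}$, where $\psi_M$ has $r_0$ vanishing moments. For a gender $\bm{G}\in\{F,M\}^d$, let $\psi_{\bm{G}}(\bm{x})=\prod_i\psi_{G_i}(x_i)$. The index $\lambda=(j,\bm{G},\bm{k})$ runs over all scales $j\geq0$, genders $\bm{G}$, and shifts $\bm{k}\in\Z^d$, except that $\bm{G}=(F,\ldots,F)$ occurs only for $j=0$. We always write
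\[
n=2^{jd},\qquad\kappa=1+\frac\tau d,\qquad\psi_\lambda=\psi_{\bm{G}}(2^j\cdot-\bm{k}).
\]
The functions $n^{1/2}\psi_\lambda$ form an orthonormal basis of $L_2(\R^d)$. For a sequence $c=(c_\lambda)$, we define the quasi-norm
\begin{equation}\label{eq:norm}
\|c\|=\Big\|\big(n^{\kappa-1/p}\,\langle2^{-j}\bm{k}\rangle^{\rho}\,c_\lambda\big)_\lambda\Big\|_{\ell_p}.
\end{equation}

The following characterization \cite[Theorem 1.26]{Triebel} serves as the definition of the spaces in \cite{AF}. If $\|c\|<\infty$, then the series $f=\sum_\lambda n\,c_\lambda\psi_\lambda$ converges unconditionally in $\Sch'(\R^d)$, and $\Bes$ is the set of all such sums. Moreover, $c_\lambda=\langle f,\psi_\lambda\rangle$, where $f$ acts by continuity on compactly supported functions of class $C^{r_0}$.\footnote{For $\varphi$ supported in a fixed compact set, the vanishing moments give $n|\langle\psi_\lambda,\varphi\rangle|\leq C2^{-jr_0}\|\varphi\|_{C^{r_0}}$. By H\"older's inequality, the $|c_\lambda|$ of the wavelets of scale $j$ that meet this set add up to $O(2^{j(d(1/p-1)_+-\tau)})$. So $\sum_\lambda n\,c_\lambda\langle\psi_\lambda,\varphi\rangle$ is continuous in the $C^{r_0}$-norm of $\varphi$.}

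We set $X_\lambda=\langle w,\psi_\lambda\rangle$ and $X=(X_\lambda)$. These variables are defined as limits in probability, so we check that they describe the realizations of $w$.

\begin{lemma}\label{lem:path}
Outside a null set, $w\in\Bes$ if and only if $\|X\|<\infty$.
\end{lemma}

\begin{proof}
Mollifications $\varphi_i$ of $\psi_\lambda$ converge to it both in $C^{r_0}$ and in $L_2$. Along a subsequence, $\langle w,\varphi_i\rangle\to X_\lambda$ almost surely. Hence, outside a null set, a realization that lies in $\Bes$ has coefficients $X_\lambda$, and $\|X\|<\infty$.

Conversely, on the event $\{\|X\|<\infty\}$, let $f=\sum_\lambda nX_\lambda\psi_\lambda\in\Bes$. For $\varphi\in C_c^\infty(\R^d)$, the finite sums $\varphi_J=\sum_{\lambda:\,j\leq J}n\langle\varphi,\psi_\lambda\rangle\psi_\lambda$ are supported in a fixed compact set and converge to $\varphi$ in $L_2$. Thus $\langle w,\varphi_J\rangle$ tends to $\langle w,\varphi\rangle$ in probability, while it tends to $\langle f,\varphi\rangle$ on our event. Letting $\varphi$ run over a countable family that is dense in $\Sch(\R^d)$, we get $w=f$ almost surely on this event.
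\end{proof}

\subsection{The L\'evy Process Attached to a Wavelet}

Fix a gender and write $\psi=\psi_{\bm{G}}$. By Fubini's theorem, the function
\[
\Psi_\psi(\xi)=\int_{\R^d}\Psi(\xi\psi(\bm{x}))\dd\bm{x}
\]
is again of the form \eqref{eq:LK}. Its Gaussian variance is $\sigma^2\|\psi\|_2^2$, and its L\'evy measure $\nu_\psi$ is the image of $\nu\otimes\mathrm{Leb}$ under $(z,\bm{x})\mapsto z\psi(\bm{x})$, restricted to $\R\setminus\{0\}$. Let $L$ be a L\'evy process with $\E\,\ee^{\ii\xi L_t}=\ee^{t\Psi_\psi(\xi)}$. Then $L_1$ is not constant, and $\nu_\psi\neq0$ if $\nu\neq0$. A change of variables in \eqref{eq:cf} shows that
\begin{equation}\label{eq:law}
X_{j,\bm{G},\bm{k}}\ \text{ has the law of }\ L_{1/n}.
\end{equation}
The process $L$ inherits the indices of $w$ in the following sense.

\begin{lemma}\label{lem:indices}
\textup{(i)} The moment $\E|L_1|^q$ is finite for $0<q<\pmax$ and infinite for $q>\pmax$.

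\textup{(ii)} If $b>\bsup$, then $|\Psi_\psi(\xi)|\leq C(1+|\xi|^b)$ for some constant $C$ and all $\xi\in\R$.

\textup{(iii)} If $0<\gamma<\bsup$, then there are arbitrarily large $\xi>0$ with $-\Re\Psi_\psi(\xi)\geq\xi^\gamma$.
\end{lemma}

\begin{proof}
(i) Since $\psi$ is nonzero, bounded, and compactly supported, the integral
\[
\int_{|y|>1}|y|^q\dd\nu_\psi(y)=\int_{\psi\neq0}|\psi(\bm{x})|^q\int_{|z|>1/|\psi(\bm{x})|}|z|^q\dd\nu(z)\dd\bm{x}
\]
is finite if and only if $\int_{|z|>1}|z|^q\dd\nu(z)$ is. Now apply (F2) to $L_1$ and to $\langle w,\One_{[0,1]^d}\rangle$.

(ii) The function $\Psi$ satisfies such a bound, which we integrate over the support of $\psi$.

(iii) The function $R(\xi)=-\Re\Psi(\xi)=\sigma^2\xi^2/2+2\int\sin^2(\xi z/2)\dd\nu(z)$ is even and nonnegative. It satisfies $R(\xi)\leq2R(u)+2R(\xi-u)$, because $|\sin|$ is subadditive. Integrating over $u\in[0,\xi]$ gives $\xi R(\xi)\leq4\int_0^\xi R$. Choose $\delta>0$ such that $D=\{|\psi|\geq\delta\}$ has positive measure. Then, for $\xi>0$,
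\[
\int_0^{\xi/\delta}\big(-\Re\Psi_\psi(u)\big)\dd u
\geq\int_D\frac1{|\psi(\bm{x})|}\int_0^{\xi|\psi(\bm{x})|/\delta}R(u)\dd u\dd\bm{x}
\geq\frac{\mathrm{Leb}(D)}{4\|\psi\|_\infty}\,\xi R(\xi).
\]
If (iii) failed, the left side would be $O(\xi^{\gamma+1})$, so that $R(\xi)=O(|\xi|^\gamma)$ at infinity. By \eqref{eq:sector}, the same would hold for $|\Psi|$, which contradicts $\gamma<\bsup$.
\end{proof}

\section{Truncated Moment Estimates}\label{sec:moments}

We keep the process $L$ of the previous section and estimate its small and large values separately.

\begin{proposition}\label{prop:moments}
Let $a_0$ be large enough. For all $r>\bsup$ and $0<q<\pmax$, there is a constant $C$ such that, for every integer $n\geq1$,
\[
\E\big[|L_{1/n}|^r\,\One_{|L_{1/n}|\leq a_0}\big]\leq\frac Cn
\quad\text{and}\quad
\E\big[|L_{1/n}|^q\,\One_{|L_{1/n}|>a_0}\big]\leq\frac Cn.
\]
\end{proposition}

\begin{proof}
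Since $|1-\ee^{\zeta}|\leq|\zeta|$ when $\Re\zeta\leq0$, (F1) gives
\begin{equation}\label{eq:tail}
\Prob(|L_t|>a)\leq t\,h(a),\quad\text{where}\quad h(a)=2\sup_{|\xi|\leq2/a}|\Psi_\psi(\xi)|.
\end{equation}
The function $h$ decreases to $0$ at infinity. We take any $a_0$ with $h(a_0/2)\leq1/4$.

\medskip
\textbf{Small values.}
By \eqref{eq:tail}, the first expectation is at most $\frac1n\int_0^{a_0}ra^{r-1}h(a)\dd a$. This integral is finite by Lemma~\ref{lem:indices}(ii) with $\bsup<b<r$.

\medskip
\textbf{Large values.}
Write $L_1=Y_1+\cdots+Y_n$ with independent increments distributed as $L_{1/n}$. For $a\geq a_0$, consider the events
\[
A_i=\{|Y_i|>a\}\cap B_i,\qquad B_i=\Big\{|Y_l|\leq a\text{ for all }l\neq i,\ \text{ and }\ \Big|\sum_{l\neq i}Y_l\Big|\leq\frac a2\Big\}.
\]
The event $B_i$ is independent of $Y_i$, and $\Prob(B_i)\geq1-h(a)-h(a/2)\geq1/2$ by \eqref{eq:tail}. The $A_i$ are disjoint, and each of them implies $|L_1|>a/2$. Therefore,
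\[
n\,\Prob(|L_{1/n}|>a)\leq2\,\Prob(2|L_1|>a),\qquad a\geq a_0.
\]
The second expectation equals $\int_0^\infty qa^{q-1}\Prob(|L_{1/n}|>\max(a,a_0))\dd a$. It is thus at most $\frac2n\E|2L_1|^q$, which is finite by Lemma~\ref{lem:indices}(i).
\end{proof}

\section{Besov Regularity: the Positive Results}\label{sec:positive}

We first turn a moment bound into a bound on \eqref{eq:norm}. No independence is involved.

\begin{lemma}\label{lem:sum}
Let $0<r<\infty$, $\alpha\in\R$, and $s=\min(p,r)$. Let $Z=(Z_\lambda)$ be random variables with $\E|Z_\lambda|^r\leq Cn^{-\alpha r}$ for all $\lambda$. Then $\|Z\|<\infty$ almost surely, provided that
\[
\kappa<\alpha+\frac1p-\frac1s\quad\text{and}\quad\rho<-\frac ds.
\]
For $\alpha=1/r$, these conditions read $\kappa<1/\max(p,r)$ and $\rho<-d/\min(p,r)$.
\end{lemma}

\begin{proof}
Jensen's inequality gives $\E|Z_\lambda|^s=O(n^{-\alpha s})$. Each half-open unit cube contains $n$ points $2^{-j}\bm{k}$, and $\rho s<-d$, so that $\sum_{\bm{k}}\langle2^{-j}\bm{k}\rangle^{\rho s}=O(n)$. Since $\|\cdot\|_{\ell_p}\leq\|\cdot\|_{\ell_s}$, we obtain
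\[
\E\|Z\|^s\leq\sum_\lambda n^{s(\kappa-1/p)}\langle2^{-j}\bm{k}\rangle^{\rho s}\,\E|Z_\lambda|^s
\leq C'\sum_{j\geq0}2^{jds(\kappa-1/p-\alpha+1/s)}<\infty.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:positive}
We have $\|X\|<\infty$ almost surely in each of the following cases:
\begin{itemize}
\item $w$ is Gaussian, $\kappa<1/2$, and $\rho<-d/p$;
\item $w$ is arbitrary, $\kappa<1/\max(p,\bsup)$, and $\rho<-d/\min(p,\pmax)$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Gaussian case.}
By \eqref{eq:law}, $X_\lambda$ is normal, and its mean and variance are $O(1/n)$. Lemma~\ref{lem:sum} applies with $\alpha=1/2$ and any $r$. We take $r=p$ if $p<\infty$, and $r$ large if $p=\infty$.

\medskip
\textbf{General case.}
Take $a_0$ as in Proposition~\ref{prop:moments}, for all genders at once, and split
\[
X=X'+X'',\qquad X'_\lambda=X_\lambda\One_{|X_\lambda|\leq a_0},\qquad X''_\lambda=X_\lambda\One_{|X_\lambda|>a_0}.
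\]
Choose $r>\bsup$ with $\kappa<1/\max(p,r)$ and $\rho<-d/\min(p,r)$. Any $r$ slightly above $\max(p,\bsup)$ works if $p<\infty$, and any large $r$ works if $p=\infty$. Since $\E|X'_\lambda|^r\leq C/n$, Lemma~\ref{lem:sum} gives $\|X'\|<\infty$ almost surely.

Next, choose $0<q<\min(p,\pmax)$ with $\rho<-d/q$, and note that $\kappa<1/p=1/\max(p,q)$. Since $\E|X''_\lambda|^q\leq C/n$, the same lemma gives $\|X''\|<\infty$ almost surely.
\end{proof}

\section{Besov Regularity: the Negative Results}\label{sec:negative}

In this section, $\psi$ and $L$ correspond to the gender $\bm{M}=(M,\ldots,M)$, which occurs at every scale. We count the coefficients of scale $j$ that exceed a threshold $a$ in a region whose size and distance to the origin are of order $\ell$.

\begin{lemma}[Counting inequality]\label{lem:count}
Assume that $\Prob(\|X\|<\infty)>0$. There is a constant $C_0\geq1$ such that, for all $n=2^{jd}$, all integers $\ell\geq1$, and all $a>0$,
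\begin{equation}\label{eq:count}
m:=\ell^d\,n\,\Prob(|L_{1/n}|>a)\geq C_0\quad\Longrightarrow\quad n^{\kappa-1/p}\,\ell^{\rho}\,a\,m^{1/p}\leq C_0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $A<\infty$ such that $\eta=\Prob(\|X\|\leq A)>0$, and an integer $K$ larger than the diameter of the support of $\psi$. Consider the $\ell^dn$ shifts
\[
\bm{k}\in K\cdot\{2^j\ell,\ldots,2^{j+1}\ell-1\}^d.
\]
For these shifts, $2^{-j}\bm{k}\in[K\ell,2K\ell]^d$, so that $\langle2^{-j}\bm{k}\rangle^\rho\geq c\,\ell^\rho$ with $c=c(K,d,\rho)>0$. The corresponding wavelets have disjoint supports. Hence the number $N$ of these shifts with $|X_{j,\bm{M},\bm{k}}|>a$ is binomial with mean $m$, and Chebyshev's inequality gives $\Prob(N<m/2)\leq4/m$.

If $m>4/\eta$, the events $\{N\geq m/2\}$ and $\{\|X\|\leq A\}$ must therefore intersect. At a common outcome, \eqref{eq:norm} yields
\[
A\geq\|X\|\geq c\,n^{\kappa-1/p}\,\ell^\rho\,a\,(m/2)^{1/p}.
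\]
This also holds for $p=\infty$, since $N\geq1$. Any $C_0>\max(4/\eta,2^{1/p}A/c)$ is suitable.
\end{proof}

\begin{proposition}\label{prop:negative}
Assume that $\Prob(\|X\|<\infty)>0$. Then,
\[
\textup{(a)}\ \rho\leq-\frac dp;\qquad
\textup{(b)}\ \rho\leq-\frac d{\pmax};\qquad
\textup{(c)}\ \kappa\leq\frac1p\ \text{ if }\nu\neq0;\qquad
\textup{(d)}\ \kappa\leq\frac1{\bsup}\ \text{ if }\bsup>0.
\]
\end{proposition}

\begin{proof}
Each case is a choice of $(n,\ell,a)$ in \eqref{eq:count}.

\medskip
\textbf{Case (a).}
Take $n=1$, fix $a$ with $\Prob(|L_1|>a)>0$, and let $\ell\to\infty$. Then $m$ is a fixed positive multiple of $\ell^d$, and \eqref{eq:count} says that $\ell^{\rho+d/p}$ remains bounded.

\medskip
\textbf{Case (b).}
We know from (a) that $\rho\leq0$. Take $n=1$ and $a=2C_0\ell^{|\rho|}$. If $m\geq C_0$, then \eqref{eq:count} gives $2m^{1/p}\leq1$, which is absurd. Hence,
\[
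\Prob\big(|L_1|>2C_0\ell^{|\rho|}\big)\leq C_0\ell^{-d}\qquad\text{for all }\ell\geq1.
\]
Using this with $\ell=2^i$, we find that $\E|L_1|^q\leq(2C_0)^q\big(1+C_0\sum_{i\geq0}2^{(i+1)|\rho|q-id}\big)$, which is finite whenever $|\rho|q<d$. By Lemma~\ref{lem:indices}(i), it follows that $|\rho|\geq d/\pmax$.

\medskip
\textbf{Case (c).}
Fix $a>0$ with $\nu_\psi(\{|y|>2a\})>0$. By (F3), applied to a continuous $g$ such that $\One_{|y|>2a}\leq g(y)\leq\One_{|y|>a}$, we have $\liminf_nn\,\Prob(|L_{1/n}|>a)>0$. We can thus fix $\ell$ so large that $m\geq C_0$ for all large $n$. Then \eqref{eq:count} implies that $n^{\kappa-1/p}$ remains bounded.

\medskip
\textbf{Case (d).}
Let $0<\gamma<\bsup$, and let $\xi$ be one of the large numbers given by Lemma~\ref{lem:indices}(iii). Take $\ell=1$, $a=1/\xi$, and the scale for which $n\leq\xi^\gamma<2^dn$. Since $\cos u\geq1/2$ for $|u|\leq1$, we have
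\[
\frac12-\frac32\,\Prob(|L_{1/n}|>a)\leq\E\cos(\xi L_{1/n})\leq\ee^{\Re\Psi_\psi(\xi)/n}\leq\ee^{-1}.
\]
Hence $m\geq n/12$, which exceeds $C_0$ when $\xi$ is large. Now \eqref{eq:count} gives
\[
n^\kappa\leq12^{1/p}C_0\,\xi\leq12^{1/p}C_0\,(2^dn)^{1/\gamma}
\]
for arbitrarily large $n$. Therefore $\kappa\leq1/\gamma$, and we let $\gamma$ increase to $\bsup$.
\end{proof}

We can now put the positive and negative results together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Denote by $\tau^*$ and $\rho^*$ the values announced in the theorem, and recall that $\tau=d\kappa-d$. Fix $(\tau,\rho)$. If $\tau<\tau^*$ and $\rho<\rho^*$, then $\|X\|<\infty$ almost surely by Proposition~\ref{prop:positive}. If $\tau>\tau^*$ or $\rho>\rho^*$, then $\|X\|=\infty$ almost surely by Proposition~\ref{prop:negative}. Here we use (a) and (d) with $\bsup=2$ in the Gaussian case, and (a) to (d) otherwise.

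By Lemma~\ref{lem:path}, $w$ is almost surely in $\Bes$ in the first situation, and almost surely outside of it in the second. These conclusions hold simultaneously for all rational pairs $(\tau,\rho)$. They extend to all real pairs because the spaces decrease in $\tau$ and in $\rho$.
\end{proof}

\section{Discussion and Examples}\label{sec:discussion}

\subsection{The Role of the Lower Blumenthal--Getoor Index}

Characteristic exponents with $\binf<\bsup$ are constructed in \cite{FJS} and recalled in \cite[Section 8.2]{AF}. Theorem~\ref{thm:main} shows that $\binf$ has no effect on the local smoothness of the corresponding noises. The reason can be seen in Case (d) above. A lower bound on the coefficients that is valid at every scale calls for $\binf$, but a lower bound along a subsequence of scales already makes the norm infinite.

\subsection{L\'evy White Noises without the Sector Condition}\label{sec:drift}

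Without \eqref{eq:sector}, Theorem~\ref{thm:main} remains true provided that $\bsup$ is replaced by
\[
\beta^*=\inf\Big\{b>0 : \lim_{|\xi|\to\infty}|\Re\Psi(\xi)|/|\xi|^b=0\Big\}.
\]
Indeed, \eqref{eq:sector} was used only in the last line of the proof of Lemma~\ref{lem:indices}, so the negative results hold with $\beta^*$. A constant function is a multiple of the sum of the father wavelets, and hence belongs to $\Bes$ for all $\tau$ and all $\rho<-d/p$. For the positive results, it is thus enough to find $\mu_0\in\R$ such that $w-\mu_0$, whose exponent is $\Psi(\xi)-\ii\mu_0\xi$, has Blumenthal--Getoor index $\beta^*$.

This is classical \cite{BG}, and the argument is brief. If $\beta^*=2$, take $\mu_0=0$. Otherwise $\sigma=0$ and, for $\beta^*<b<2$, Tonelli's theorem gives
\[
\int_{|z|\leq1}|z|^b\dd\nu(z)\leq C\int_1^\infty|\Re\Psi(\xi)|\,\xi^{-1-b}\dd\xi<\infty.
\]
If $\beta^*\geq1$, take $\mu_0=0$ and use $|\ee^{\ii u}-1-\ii u|\leq2|u|^b$ in \eqref{eq:LK}. If $\beta^*<1$, take $\mu_0=\mu-\int_{|z|\leq1}z\dd\nu(z)$ and use $|\ee^{\ii u}-1|\leq2|u|^b$ for $\beta^*<b<1$. In both cases, $\Psi(\xi)-\ii\mu_0\xi=O(|\xi|^b)$ at infinity for $b$ arbitrarily close to $\beta^*$.

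\subsection{Concluding Remarks}

The exponents $\tau_p(w)$ and $\rho_p(w)$ are now determined for every nonconstant L\'evy white noise in $\Sch'(\R^d)$ and every $0<p\leq\infty$. We have not addressed the third question of \cite[Section 8.3]{AF}, which asks whether $w\in\Bes$ when $\tau=\tau_p(w)$ or $\rho=\rho_p(w)$. These borderline cases play no part in the definition of the two exponents.

\end{document}
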